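# A short proof of Huang's theorem on syzygy modules over quasi $k$-Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that over a quasi $k$-Gorenstein ring every $d$th syzygy module $M$, with $d<k$, fits into a dual exact sequence $0\to B\to M\oplus P\to C\to 0$. Here $P$ is projective, $B$ is a $d$th syzygy of $\operatorname{Ext}^{d+1}(D(M),\Lambda)$, and $C$ is a $(d+1)$st syzygy. We prove this with one dimension-shifting lemma and one mapping cone. The proof is the same for all $d\ge 0$ and uses only textbook homological algebra.

## 1. The theorem

Let $\Lambda$ be a left and right noetherian ring. All modules are finitely generated, and are left modules unless stated otherwise. Put $(-)^*=\operatorname{Hom}(-,\Lambda)$. We use the following standard terms.

- Given a projective presentation $P_1\to P_0\to M\to 0$, the *transpose* of $M$ is the right module $D(M)=\operatorname{Coker}(P_0^*\to P_1^*)$.
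- $M$ is a *$d$th syzygy* if there is an exact sequence $0\to M\to Q^1\to\cdots\to Q^d$ with all $Q^i$ projective. Every module is a $0$th syzygy.
- $\operatorname{grade}E\ge n$ means that $\operatorname{Ext}^i(E,\Lambda)=0$ for $0\le i<n$. The same vanishing then holds with any projective module in place of $\Lambda$.
- $\Lambda$ is *quasi $k$-Gorenstein* if $\operatorname{grade}\operatorname{Ext}^i(T,\Lambda)\ge i$ for all right modules $T$ and all $1\le i\le k$.

Projective dimension at most $-1$ means that the module is zero.

**Theorem** (Huang [H]). *Let $\Lambda$ be quasi $k$-Gorenstein, let $0\le d\le k-1$, and let $M$ be a $d$th syzygy. Let $B$ be the $d$th syzygy of $E=\operatorname{Ext}^{d+1}(D(M),\Lambda)$ in any projective resolution of $E$. Then there is an exact sequence*

$$0\to B\to M\oplus P\to C\to 0$$

*with $P$ projective, such that:*

1. *$C$ is a $(d+1)$st syzygy;*
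2. *the right module $B^*$ has projective dimension at most $d-1$;*
3. *the dual sequence $0\to C^*\to M^*\oplus P^*\to B^*\to 0$ is exact.*

## 2. Previous proofs and what is new

A proof has two parts. The first shows that $M$ is *$d$-torsionfree*, that is,

$$\operatorname{Ext}^i(D(M),\Lambda)=0\qquad(1\le i\le d).\tag{V}$$

The second constructs the sequence.

**The vanishing (V).** Auslander and Bridger [AB, Proposition 2.26] deduce torsionfreeness of syzygies from grade conditions. Applied directly to our hypothesis, their result concerns right modules, whereas $M$ is a left module. Huang [H, Lemma 2.2] changes sides by quoting a left–right symmetry theorem, due to Hoshino–Nishida and to Huang (see [O, Corollary 2.9]). He also records a route through results of Auslander and Reiten [AR]; see [H, Corollary 2.3].

The shortest earlier derivation of (V) that I know is Otake's [O, Theorem 1.1(1)]. He shows that a $d$th syzygy $M$ satisfies (V) as soon as $\operatorname{grade}\operatorname{Ext}^i(D(M),\Lambda)\ge i-1$ for $1\le i\le d$. This is sharper than what we need. His proof rests on three results of stable module theory:

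- [AB, Proposition 2.26];
- the duality $\Omega^dD$ between left and right $d$-torsionfree modules [AB, Theorem 2.17], where $\Omega$ is the syzygy functor;
- the adjunction $(D\Omega^dD,\Omega^d)$ on the stable category, whose unit splits on $d$th syzygies.

**The construction.** Huang treats $d=0$, $d=1$ and $d\ge2$ separately. Each case uses Auslander's exact sequence for the map from a module to its bidual. For $d=1$ he uses a pullback diagram and its dual. For $d\ge2$ he applies the horseshoe lemma and then identifies the middle syzygy with $M$ up to projective summands.

**What is new.** The contribution of this note is the proof, which simplifies both parts.

- We obtain (V) from the observation that the first nonzero module in (V) would have no nonzero endomorphisms. This follows by computing one Ext group in two ways. It needs no change of sides and none of the results listed above.
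- We read off the required short exact sequence, together with the $d+1$ projectives that exhibit $C$ as a syzygy, from a single mapping cone. There are no separate cases, no biduality sequence and no projective summands to adjust. The module $P$ is simply the projective containing $B$ in the given resolution of $E$.

The tools themselves are classical. Step 1 below follows the pattern of the Peskine–Szpiro acyclicity lemma [PS]. Otake [O, Theorem 3.3] uses a depth argument of that kind for module-finite algebras over commutative rings, after localizing at an associated prime. We use the cohomology module itself as the test module in place of a residue field, so the argument works over any noetherian ring. Mapping cones are a standard way to produce monomorphisms $B\to M\oplus P$; compare Kato [K]. Step 3 is the argument Huang uses for $d\ge2$.

## 3. The proof

Call a cochain complex

$$X:\qquad 0\to X^0\to X^1\to X^2\to\cdots$$

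an *$M$-complex* if $X^0=M$ and $X^i$ is projective for all $i\ge1$. Thus $M$ is a $d$th syzygy if and only if some $M$-complex has zero cohomology in all degrees less than $d$.

**Lemma.** *Let $j\ge0$, let $X$ be an $M$-complex with $H^i(X)=0$ for $i<j$, and let $G$ be a module with $\operatorname{grade}G\ge j+1$. Then*

$$\operatorname{Hom}(G,H^j(X))\cong\operatorname{Ext}^j(G,M).$$

*Proof.* Put $N^i=\operatorname{Coker}(X^{i-1}\to X^i)$, so that $N^0=M$. For each $i\ge0$ there is an exact sequence

$$0\to H^i(X)\to N^i\to X^{i+1}\to N^{i+1}\to0,$$

and $\operatorname{Ext}^r(G,X^{i+1})=0$ for $0\le r\le j$. The sequence for $i=j$ gives $\operatorname{Hom}(G,H^j(X))\cong\operatorname{Hom}(G,N^j)$. The sequences for $i<j$ are short exact, and give

$$\operatorname{Hom}(G,N^j)\cong\operatorname{Ext}^1(G,N^{j-1})\cong\cdots\cong\operatorname{Ext}^j(G,N^0).\qquad\square$$

*Proof of the Theorem.* Extend the presentation defining $D(M)$ to a projective resolution

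$$\cdots\to F_3\to F_2\to P_0^*\to P_1^*\to D(M)\to0 .$$

Its dual complex is $P_1\to P_0\to F_2^*\to F_3^*\to\cdots$. Replacing $P_1\to P_0$ by its cokernel $M$ gives an $M$-complex

$$X:\quad 0\to M\to F_2^*\to F_3^*\to\cdots,\qquad H^i(X)=\operatorname{Ext}^{i+1}(D(M),\Lambda)\quad(i\ge0).$$

In particular $H^d(X)=E$. Since $d+1\le k$, the hypothesis on $\Lambda$ gives

$$\operatorname{grade}H^i(X)\ge i+1\qquad(0\le i\le d).\tag{G}$$

**Step 1: $H^j(X)=0$ for $j<d$.** Since $M$ is a $d$th syzygy, there is an $M$-complex $Q$ with $H^i(Q)=0$ for $i<d$. Let $0\le j<d$, and assume by induction that $H^i(X)=0$ for $i<j$. Put $G=H^j(X)$. By (G), the Lemma applies to both $X$ and $Q$, so

$$\operatorname{Hom}(G,G)\cong\operatorname{Ext}^j(G,M)\cong\operatorname{Hom}(G,H^j(Q))=0 .$$

Hence $G=0$.

**Step 2: the sequence and property (1).** Put $N=\operatorname{Coker}(X^{d-1}\to X^d)$, so that $E=\operatorname{Ker}(N\to X^{d+1})$. In the diagram below, the top row comes from the given projective resolution of $E$, and the bottom row is exact by Step 1.

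$$\begin{array}{ccccccccccccc}
0&\to&B&\xrightarrow{\ \iota\ }&U^1&\to&\cdots&\to&U^d&\to&E&\to&0\\
&&\downarrow&&\downarrow&&&&\downarrow&&\cap&&\\
0&\to&M&\longrightarrow&X^1&\to&\cdots&\to&X^d&\to&N&\to&0
\end{array}$$

Since $U^1,\dots,U^d$ are projective, the inclusion $E\subseteq N$ lifts to vertical maps making the diagram commute. (For $d=0$ we have $B=E$ and $N=M$, and the diagram is just this inclusion.)

Let $U$ be the complex $0\to B\to U^1\to\cdots\to U^d\to0$, with $U^0=B$ and $U^i=0$ for $i>d$. The composite $U^d\to X^d\to X^{d+1}$ is zero, because it factors through $E\to N\to X^{d+1}$. So the vertical maps form a morphism of complexes $\varphi:U\to X$.

The map $H^i(\varphi)$ is bijective for $i\le d$: both sides vanish for $i<d$, and for $i=d$ it is the identity of $E$. It is injective for $i=d+1$, since $U^{d+1}=0$.

Let $W$ be the mapping cone of $\varphi$:

$$W^i=X^i\oplus U^{i+1},\qquad \partial(x,u)=(\partial x+\varphi u,\,-\partial u).$$

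The long exact sequence

$$H^i(U)\to H^i(X)\to H^i(W)\to H^{i+1}(U)\to H^{i+1}(X)$$

shows that $H^i(W)=0$ for all $i\le d$. Put $P=U^1$. Then $W^{-1}=B$ and $W^0=M\oplus P$, so we have an exact sequence

$$0\to B\xrightarrow{\ \alpha\ }M\oplus P\to W^1\to\cdots\to W^{d+1},\qquad \alpha(b)=(\varphi b,-\iota b).$$

The modules $W^1,\dots,W^{d+1}$ are projective. Therefore $C=\operatorname{Coker}\alpha$ is a $(d+1)$st syzygy.

**Step 3: properties (2) and (3).** The cohomology modules of the complex

$$0\to(U^d)^*\to\cdots\to(U^1)^*\xrightarrow{\ \iota^*\ }B^*\to0$$

are, from left to right, $\operatorname{Ext}^i(E,\Lambda)$ for $i=0,\dots,d$. They vanish by (G). So this is a projective resolution of $B^*$ of length at most $d-1$, which proves (2). (For $d=0$ it says that $B^*=0$.)

In particular $\iota^*:P^*\to B^*$ is surjective. The restriction of $\alpha^*:M^*\oplus P^*\to B^*$ to $P^*$ is $-\iota^*$, so $\alpha^*$ is surjective too. Since $(-)^*$ is left exact, (3) follows. $\blacksquare$

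**Remark.** The quasi $k$-Gorenstein hypothesis was used only to obtain (G). The conclusion therefore holds over any left and right noetherian ring, for every $d$th syzygy $M$ with $\operatorname{grade}\operatorname{Ext}^i(D(M),\Lambda)\ge i$ for $1\le i\le d+1$.

## References

These are cited for credit and comparison. No result from them is used in Section 3.

[AB] M. Auslander and M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).

[AR] M. Auslander and I. Reiten, *Syzygy modules for Noetherian rings*, J. Algebra 183 (1996), 167–185.

[H] Z. Huang, *Syzygy modules for quasi $k$-Gorenstein rings*, arXiv:math/0409174 (2004).

[K] K. Kato, *Morphisms represented by monomorphisms*, J. Pure Appl. Algebra 208 (2007), 261–283.

[O] Y. Otake, *Auslander-type grade conditions and subcategories related to syzygy modules*, arXiv:2611.00913 (2026).

[PS] C. Peskine and L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973), 47–119.
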